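\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{mcor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title[A Theorema Egregium in Minkowski spaces]{A Theorema Egregium for hypersurfaces in Minkowski spaces and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Finsler metric of a surface in a three dimensional Minkowski (normed) space determines at each point whether the second fundamental form is definite, indefinite or degenerate, even if the ambient norm is unknown. This answers a question of Burago and Ivanov. The proof gives an exact Gauss equation for hypersurfaces in spaces of dimension $n\geq4$, and at the non-hyperbolic points when $n=3$. As an application, a hypersurface whose second fundamental form has rank at least three is rigid, whatever its signature.
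\end{abstract}

\maketitle

\section*{Introduction}

A surface in a Minkowski space, that is, in a vector space with a smooth and strongly convex norm, carries two basic structures. One is the Finsler metric induced by the norm. The other is the second fundamental form $h$, which is an affine object defined up to a nonzero factor. In a three dimensional space, it divides the points of the surface into three types:
\begin{center}
elliptic ($\det h>0$),\quad hyperbolic ($\det h<0$),\quad degenerate ($\det h=0$).
\end{center}
For a Euclidean norm, the Theorema Egregium of Gauss recovers the type from the metric. For general norms one is led to the following problem:
\begin{center}
\emph{If surfaces in two Minkowski $3$-spaces are isometric,\\ must corresponding points have the same type?}
\end{center}

In 2011, Burago and Ivanov \cite{BI} proved that saddle surfaces in Minkowski spaces have no conjugate points. They also proved that every Finsler surface is locally isometric to a saddle surface in some Minkowski $4$-space. So nothing like the theorem of Gauss survives in codimension two. The problem in codimension one goes back to \cite[Remark 1.6]{BI}.

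In 2018, Ivanov stated it in the form above \cite[Question 1.4]{Iv} and gave a positive answer for two classes of metrics: those which are flat to second order at the point, and those whose tangent planes are all isometric to each other. In both classes the point turns out to be degenerate, unless the metric is Riemannian. To our knowledge the general case has remained open. The recent rigidity theorems for spheres in normed spaces, such as \cite{NT}, use the ambient distance and do not bear on this local question.

We answer the question for all metrics, and we treat its analogue in every dimension.

\begin{theo}\label{main}
Let $(V,F)$ and $(\tilde V,\tilde F)$ be Minkowski spaces of dimension $n\geq3$. Let $x:M\to V$ and $\tilde x:M\to\tilde V$ be smooth immersions of an $(n-1)$-manifold which induce the same Finsler metric. Let $h$ and $\tilde h$ be their second fundamental forms at a point $p\in M$.
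\begin{enumerate}
\item[(a)] If $n=3$, then $\det h$ and $\det\tilde h$ are both positive, both negative or both zero.
\item[(b)] If $n\geq4$, then either both forms have rank at most one, or they have the same kernel and, up to an overall sign, the same signature. If the rank is at least three, they are proportional.
\end{enumerate}
\end{theo}

The norms need not be reversible, and no relation between them is assumed. In particular, a strongly convex surface in one Minkowski $3$-space is never locally isometric to a saddle surface in another.

Theorem \ref{main} comes from a quantitative statement, Theorem \ref{gauss}. Each nonzero tangent vector $w$ defines an inner product $g_w$ on the ambient space, and with it a curvature tensor of the hypersurface. The induced Finsler metric sees only the tangential part of $g_w$. Nevertheless its $2$-jet determines this curvature tensor, except at the hyperbolic points of a surface, where we obtain only the sign. We also deduce the Beez--Killing rigidity theorem for Minkowski spaces (Corollary \ref{rigid}).

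Our strategy resembles the proof of the equivalence theorem of Feng, Han and Li \cite{FHL} for $(\alpha,\beta)$-norms. They insert an isometry between the centroaffine metrics of two indicatrices into the structure equations of affine differential geometry. This gives pointwise algebraic equations for the two cubic forms, which have only the obvious solutions outside an explicit exceptional set. We consider arbitrary hypersurfaces and their Finsler metrics. Here there is no Gauss equation to start from. The unknown is the difference of the two induced connections, and its equation involves the pencil spanned by $h$ and $\tilde h$. We show that this equation has only the obvious solutions, with a single exceptional pencil. Applying this result twice produces the Gauss equation.

Two ingredients are due to Ivanov \cite[Section 2]{Iv}: differentiating the isometry condition twice along the base, and the use of parallel tangents of a strictly convex curve. For related work on polynomial vector fields tangent to convex bodies, see \cite{IMN}.

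Here is the plan. Sect.~1 recalls the structure equations and derives two identities for a pair of isometric hypersurfaces. Sect.~2 solves the first of them. Sect.~3 proves the Gauss equation, and Sect.~4 deduces Theorem \ref{main} and the rigidity theorem. A lemma on pencils of real quadrics is proved in the Appendix.

\section{Preliminaries of hypersurfaces in Minkowski spaces}

\subsection{Minkowski norms}

For a real vector space $V$ of finite dimension, write $V_0=V\setminus\{0\}$. A \emph{Minkowski norm} is a positively $1$-homogeneous function $F$, smooth and positive on $V_0$, such that the Hessian $g_y$ of $E=\frac12F^2$ is positive definite at every $y\in V_0$. Its restriction to a subspace is again a Minkowski norm.

One has $dE_y=g_y(y,\cdot)$, and the Legendre map $y\mapsto dE_y$ is a positively homogeneous diffeomorphism from $V_0$ onto $V^*\setminus\{0\}$ (see \cite{BCS}). For $R\in V$, we write $dE(R)$ for the function $y\mapsto dE_y(R)$. Two consequences will be used.
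\begin{enumerate}
\item[(i)] The function $dE(R)$ determines the vector $R$.
\item[(ii)] If $P\subset V$ is a plane and $0\neq R\in P$, then $dE(R)$ vanishes on exactly two rays of $P$.
\end{enumerate}

\subsection{The structure equations and the Gauss tensor}

Let $\dim V=n\geq3$ and $m=n-1$. Let $x:M\to V$ be an immersed hypersurface and fix $p\in M$. We identify $H=T_pM$ with its image in $V$ and choose a vector $\nu\in V\setminus H$. All charts $z$ take values in $H$ and satisfy $z(p)=0$ and $dz_p=\mathrm{id}$. The structure equation at $p$ reads
\begin{equation}\label{structure}
D^2x(u,v)=\Gamma(u,v)+h(u,v)\nu,\qquad \Gamma(u,v)\in H.
\end{equation}
Here $\Gamma$ represents the connection induced by the constant transversal $\nu$, and $h$ is the second fundamental form (see \cite{NS}).

For $w\in H_0$, set $\psi(w)=dE_w(\nu)$, and let $\kappa(w)>0$ be the square of the $g_w$-distance from $\nu$ to $H$. Since $d\psi_w(u)=g_w(\nu,u)$ for $u\in H$, we have
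\begin{equation}\label{kappa}
\kappa(w)=g_w(\nu,\nu)-|d\psi_w|^2,
\end{equation}
where the norm on $H^*$ is dual to $g_w|_H$. If $\nu$ is replaced by $\nu-R$ with $R\in H$, then $h$ and $\kappa$ do not change, while
\begin{equation}\label{change}
\Gamma\mapsto\Gamma+h\otimes R,\qquad \psi\mapsto\psi-dE(R).
\end{equation}

\begin{definition}
The \emph{Gauss tensor} of $x$ at $p$ with reference vector $w\in H_0$ is $\mathbf{R}_w=\kappa(w)\,h\wedge h$, where
\[
(h\wedge h)(u,v,y,y')=h(u,y)h(v,y')-h(v,y)h(u,y').
\]
\end{definition}

The second fundamental form of $x$ in the Euclidean space $(V,g_w)$ is $\pm\sqrt{\kappa(w)}\,h$. Hence $\mathbf{R}_w$ is the Riemann curvature tensor at $p$ of the metric induced by the constant inner product $g_w$. It does not depend on $\nu$.

\subsection{Pairs of isometric hypersurfaces}

Let $\tilde x:M\to\tilde V$ be a second immersed hypersurface, whose data are marked by tildes. We say that $x$ and $\tilde x$ are \emph{isometric to second order} at $p$ if, for every constant vector $w\neq0$, the function
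\begin{equation}\label{defect}
z\longmapsto E\big(Dx(z)w\big)-\tilde E\big(D\tilde x(z)w\big)
\end{equation}
vanishes at $z=0$ together with its first and second derivatives. This condition does not depend on the chart. It implies that $E$ and $\tilde E$ have the same restriction to $H$, which we also denote by $E$.

The difference $K=\tilde\Gamma-\Gamma$ is a symmetric bilinear map $H\times H\to H$. It is independent of the chart, because a change of chart adds the same term to $\Gamma$ and $\tilde\Gamma$.

\begin{lem}\label{identities}
Let $x$ and $\tilde x$ be isometric to second order at $p$. Then for $v\in H$ and $w\in H_0$,
\begin{equation}\label{first}
dE_w(K(v,w))=h(v,w)\psi(w)-\tilde h(v,w)\tilde\psi(w).
\end{equation}
If $K=0$, there are a symmetric trilinear map $T:H^3\to H$ and symmetric trilinear forms $c,\tilde c$ such that
\begin{equation}\label{second}
\begin{aligned}
dE_w(T(u,v,w))={}&c(u,v,w)\psi(w)-\tilde c(u,v,w)\tilde\psi(w)\\
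&+g_w(\nu,\nu)\,h(u,w)h(v,w)-\tilde g_w(\tilde\nu,\tilde\nu)\,\tilde h(u,w)\tilde h(v,w).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
At $z=0$, the first and second derivatives of $E(Dx(z)w)$ are
\[
dE_w\big(D^2x(v,w)\big),\qquad dE_w\big(D^3x(u,v,w)\big)+g_w\big(D^2x(u,w),D^2x(v,w)\big).
\]
They equal the corresponding expressions for $\tilde x$. By \eqref{structure}, the first equality is \eqref{first}.

Suppose that $K=0$. Take as chart the $H$-component of $x-x(p)$ in $V=H\oplus\mathbb{R}\nu$. Then $\Gamma=\tilde\Gamma=0$ and $D^3x=c\,\nu$ for some $c$. Writing $D^3\tilde x=T+\tilde c\,\tilde\nu$, the second equality becomes \eqref{second}.
\end{proof}

\section{Some properties of the first order equation}

In this section $H$ is a vector space of dimension $m\geq2$ with a Minkowski norm, and $b_1,b_2$ are symmetric bilinear forms on $H$. We study the equation
\begin{equation}\label{eq}
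dE_w(K(v,w))=b_1(v,w)\psi_1(w)+b_2(v,w)\psi_2(w),\qquad v\in H,\ w\in H_0.
\end{equation}
The unknowns are a symmetric bilinear map $K:H\times H\to H$ and smooth functions $\psi_1,\psi_2$ on $H_0$. The equation is linear, and any two vectors $R_1,R_2\in H$ give the \emph{trivial solution}
\[
K=b_1\otimes R_1+b_2\otimes R_2,\qquad \psi_i=dE(R_i).
\]

Define smooth maps $a_i:H_0\to H$ by $g_w(a_i(w),\cdot)=(d\psi_i)_w$. Differentiating \eqref{eq} with respect to $w$ in the direction $u$ gives
\begin{equation}\label{diff}
g_w(u,K(v,w))+dE_w(K(v,u))=\sum_i b_i(v,u)\psi_i(w)+\sum_i b_i(v,w)\,g_w(a_i(w),u).
\end{equation}
Put $v=w$ here and subtract \eqref{eq} with $v=u$. Since $u$ is arbitrary, we get
\begin{equation}\label{ideal}
K(w,w)=b_1(w,w)\,a_1(w)+b_2(w,w)\,a_2(w).
\end{equation}

\subsection{The case of a single form}

The convexity of the norm enters through the next lemma.

\begin{lem}\label{eigen}
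Suppose that \eqref{eq} holds, and that $e\in H$ satisfies $b_2(e,\cdot)=0$ and $b_1(e,e)\neq0$. Then there is $R\in H$ such that $K(e,\cdot)=b_1(e,\cdot)R$ and $\psi_1=dE(R)$.
\end{lem}

\begin{proof}
Let $U=\ker b_1(e,\cdot)$, so that $H=\mathbb{R}e\oplus U$. For $v\in U\setminus\{0\}$, equation \eqref{eq} gives
\begin{equation}\label{tangent}
dE_e(K(e,v))=0,\qquad dE_v(K(e,v))=0,\qquad dE_{-v}(K(e,v))=0.
\end{equation}
By \eqref{diff} at $w=e$, the form $g_e(u,K(e,v))$ is symmetric in $u,v\in U$.

Let $\pi$ be the $g_e$-orthogonal projection onto $e^\perp=\ker dE_e$. It maps $U$ isomorphically onto $e^\perp$. By the first equation in \eqref{tangent} and the symmetry just found, $\pi v\mapsto K(e,v)$ is a $g_e$-self-adjoint operator on $e^\perp$. Hence $U$ has a basis $v_1,\dots,v_{m-1}$ with
\[
K(e,v_j)=\mu_j\,\pi v_j,\qquad \mu_j\in\mathbb{R}.
\]
Thus $K(e,v_j)$ lies in the plane spanned by $e$ and $v_j$. By \eqref{tangent}, the function $dE(K(e,v_j))$ vanishes on three distinct rays of this plane. So $K(e,v_j)=0$ by property (ii) in Sect.~1.1.

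It follows that $K(e,\cdot)=b_1(e,\cdot)R$ for some $R$. Now \eqref{eq} with $v=e$ reads $b_1(e,w)\big(dE_w(R)-\psi_1(w)\big)=0$, and $\psi_1=dE(R)$ by continuity.
\end{proof}

\begin{lem}\label{one}
Let $b\neq0$ be a symmetric bilinear form, and let $\psi$ be smooth on $H_0$. If $dE_w(K(v,w))=b(v,w)\psi(w)$ for all $v$ and $w\neq0$, then $K=b\otimes R$ and $\psi=dE(R)$ for some $R\in H$.
\end{lem}

\begin{proof}
Apply Lemma \ref{eigen} with $b_1=b$ and $b_2=0$ to any $e$ with $b(e,e)\neq0$. The vector $R$ is determined by $\psi$, so it does not depend on $e$. Such vectors $e$ are dense in $H$.
\end{proof}

For $m=2$, Lemma \ref{one} is essentially \cite[Lemma 2.1]{Iv}.

\subsection{The case of a pencil}

Two linearly independent forms $b_1,b_2$ span a \emph{pencil} $\mathcal P$. We call it a \emph{saddle pencil} if $m=2$ and every nonzero member of $\mathcal P$ has negative determinant. The model is the span of $\re z^2$ and $\im z^2$ on $\mathbb{C}$.

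\begin{lem}\label{generic}
If $b_1,b_2$ are linearly independent, then the covectors $b_1(w,\cdot)$ and $b_2(w,\cdot)$ are linearly independent for $w$ in a dense open set.
\end{lem}

\begin{proof}
Dependence is a polynomial condition on $w$, so suppose that it holds for all $w$. On the open set where $b_1(w,w)\neq0$, we then have $b_2(w,\cdot)=\lambda(w)b_1(w,\cdot)$ with $\lambda(w)=b_2(w,w)/b_1(w,w)$. This relation says that $d\lambda=0$. Hence $b_2$ is a constant multiple of $b_1$, a contradiction.
\end{proof}

\begin{lem}\label{two}
Let $b_1,b_2$ span a pencil which is not a saddle pencil. Then every solution of \eqref{eq} is trivial.
\end{lem}

\begin{proof}
We may change the basis of $\mathcal P$ and subtract trivial solutions. If $K=0$, then $\psi_1=\psi_2=0$ by Lemma \ref{generic}. So it is enough to reduce $K$ to zero.

By \eqref{ideal}, each component of $K(w,w)$ belongs to the space $\mathcal Q$ of Lemma \ref{quadrics} in the Appendix. We go through the alternatives of that lemma. Alternative (c) is excluded by assumption, and in alternative (b) there is nothing to prove.

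\medskip
\noindent\textbf{Case 1:} Alternative (a) holds.

Lemma \ref{eigen} gives $\psi_1=dE(R_1)$. After subtracting a trivial solution we have $\psi_1=0$, and Lemma \ref{one} applies to $b_2$.

\medskip
In the other two cases $m=4$. Let $(z_1,z_2)$ and $(\zeta_1,\zeta_2)$ be the complex coordinates of $w$ and $v$. Below, $k$ denotes an element of $H\otimes_{\mathbb R}\mathbb{C}$.

\medskip
\noindent\textbf{Case 2:} Alternative (d) holds.

Take $b_1(w,w)=|z_1|^2$ and $b_2(w,w)=\re(z_1\bar z_2)$. We may assume that $K(v,w)=\re(\zeta_1z_1k)$. Choosing $\zeta_1=0$ in \eqref{eq} gives $\re(z_1\bar\zeta_2)\psi_2(w)=0$ for all $\zeta_2$. So $\psi_2=0$, and Lemma \ref{one} applies to $b_1$.

\medskip
\noindent\textbf{Case 3:} Alternative (e) holds.

We may assume that $K(w,w)=\re(z_1z_2k)$. Put $\tau(w)=dE_w(k)\in\mathbb{C}$. For a suitable smooth complex function $\Psi$, equation \eqref{eq} reads
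\[
\re\big(\tau(\zeta_1z_2+z_1\zeta_2)\big)=\re\big(\Psi(\zeta_1\bar z_2+z_1\bar\zeta_2)\big).
\]
Therefore
\begin{equation}\label{tau}
\tau z_2=\Psi\bar z_2,\qquad \tau z_1=\bar\Psi\bar z_1.
\end{equation}
Fix $z_1\neq0$ and let $z_2=re^{i\theta}$ with $r\to0$. At $(z_1,0)$ we obtain $\tau e^{2i\theta}=\Psi$ for every $\theta$. Hence $\tau=0$ on $\{z_2=0\}$, and likewise on $\{z_1=0\}$. So the zero set of $\tau$ in the unit sphere $\{F=1\}$ contains two disjoint circles.

If $\re k$ and $\im k$ were linearly independent, the Legendre map would identify this zero set with the set of rays in a two dimensional subspace of $H^*$. That is a single circle, a contradiction. Thus $k=e^{i\alpha}k_0$ with $k_0\in H$. By \eqref{tau}, the function $\tau z_1z_2$ is real, that is,
\[
dE_w(k_0)\,\im(e^{i\alpha}z_1z_2)=0.
\]
Hence $dE(k_0)=0$ by continuity, and $k=0$.
\end{proof}

\begin{remark}
Saddle pencils have to be excluded. For them $b_1(w,\cdot)$ and $b_2(w,\cdot)$ form a basis of $H^*$ for every $w\neq0$, so every $K$ solves \eqref{eq} with suitable $\psi_1,\psi_2$.
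\end{remark}

\section{The Gauss equation for isometric hypersurfaces}

We now show that the Gauss tensors are intrinsic.

\begin{theo}\label{gauss}
Let $x$ and $\tilde x$ be immersed hypersurfaces in Minkowski spaces of dimension $n\geq3$ which are isometric to second order at $p$. Then at least one of the following holds at $p$:
\begin{enumerate}
\item[(a)] $\mathbf{R}_w=\tilde{\mathbf{R}}_w$ for every $w\in T_pM\setminus\{0\}$;
\item[(b)] $n=3$, $\det h<0$ and $\det\tilde h<0$.
\end{enumerate}
\end{theo}

\begin{proof}
We assume that (b) fails and prove (a).

\medskip
\noindent\textbf{Case 1:} $h$ and $\tilde h$ are linearly independent.

Since (b) fails, they do not span a saddle pencil. By \eqref{first} and Lemma \ref{two},
\[
K=h\otimes R-\tilde h\otimes\tilde R,\qquad \psi=dE(R),\qquad\tilde\psi=dE(\tilde R)
\]
for some $R,\tilde R\in H$. Replace $\nu$ by $\nu-R$ and $\tilde\nu$ by $\tilde\nu-\tilde R$. By \eqref{change}, we then have $K=0$ and $\psi=\tilde\psi=0$. In view of \eqref{kappa}, equation \eqref{second} becomes
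\[
dE_w(T(u,v,w))=h(v,w)\,\kappa(w)h(u,w)-\tilde h(v,w)\,\tilde\kappa(w)\tilde h(u,w).
\]
For fixed $u$, this is again an equation of the form \eqref{eq}, with the same pencil. A second application of Lemma \ref{two} gives vectors $S_u,\tilde S_u\in H$ with
\begin{gather*}
T(u,\cdot,\cdot)=h\otimes S_u-\tilde h\otimes\tilde S_u,\\
dE_w(S_u)=\kappa(w)h(u,w),\qquad dE_w(\tilde S_u)=\tilde\kappa(w)\tilde h(u,w).
\end{gather*}
Consequently, for all $u,v,y\in H$ and $w\in H_0$,
\[
dE_w(T(u,v,y))=\kappa(w)h(u,w)h(v,y)-\tilde\kappa(w)\tilde h(u,w)\tilde h(v,y).
\]
The left side is symmetric in $u$ and $v$. Setting $\rho=\kappa/\tilde\kappa>0$, we obtain
\begin{equation}\label{almost}
(\tilde h\wedge\tilde h)(u,v,w,y)=\rho(w)\,(h\wedge h)(u,v,w,y).
\end{equation}

If $h\wedge h=0$, then $\tilde h\wedge\tilde h=0$ and (a) holds. Suppose that $h\wedge h\neq0$. Both tensors are skew in $w$ and $y$, so \eqref{almost} implies
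\[
\big(\rho(w)-\rho(y)\big)(h\wedge h)(\cdot,\cdot,w,y)=0,\qquad w,y\in H_0.
\]
The second factor is nonzero for a dense set of pairs $(w,y)$. Hence $\rho$ is constant, and \eqref{almost} is (a).

\medskip
\noindent\textbf{Case 2:} $h$ and $\tilde h$ are linearly dependent.

After exchanging the two immersions if necessary, $\tilde h=\lambda h$ with $\lambda\in\mathbb{R}$. If $\rk h\leq1$, both Gauss tensors vanish. Assume that $\rk h\geq2$, and put $\delta=\kappa-\lambda^2\tilde\kappa$. We have to prove that $\delta=0$.

Equation \eqref{first} reads $dE_w(K(v,w))=h(v,w)(\psi-\lambda\tilde\psi)(w)$. By Lemma \ref{one} and \eqref{change}, we can choose $\nu$ so that
\begin{equation}\label{normal}
K=0,\qquad\psi=\lambda\tilde\psi.
\end{equation}
Then $g_w(\nu,\nu)-\lambda^2\tilde g_w(\tilde\nu,\tilde\nu)=\delta(w)$ by \eqref{kappa}. With $c'=\lambda c-\tilde c$, equation \eqref{second} becomes
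\begin{equation}\label{dependent}
dE_w(T(u,v,w))=c'(u,v,w)\tilde\psi(w)+\delta(w)h(u,w)h(v,w).
\end{equation}
If $\tilde\psi=dE(R')$ for some $R'\in H$, we replace $T$ by $T-c'\otimes R'$ and $c'$ by $0$. This preserves \eqref{dependent}.

Write $c'_u=c'(u,\cdot,\cdot)$, and call $u\in H_0$ \emph{good} if $c'_u=\mu h$ for some $\mu\in\mathbb{R}$. We claim that
\begin{equation}\label{good}
\delta(u)\,h(u,\cdot)=0\quad\text{for every good }u.
\end{equation}
Indeed, for such $u$ the right side of \eqref{dependent} is $h(v,w)$ times a smooth function of $w$. By Lemma \ref{one}, $T(u,\cdot,\cdot)=h\otimes R$ for some $R$. Now evaluate \eqref{dependent} on the triple $(y,v,u)$. By the symmetry of $T$ and $c'$,
\[
\big(dE_u(R)-\mu\tilde\psi(u)\big)\,h(y,v)=\delta(u)\,h(y,u)h(v,u).
\]
As a form in $y$ and $v$, the right side has rank at most one, whereas $\rk h\geq2$. So both sides vanish, which proves \eqref{good}.

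If every $u\in H_0$ is good, then $\delta$ vanishes outside $\ker h$. Hence $\delta=0$, as required.

Suppose that some $u$ is not good. Then $c'\neq0$, so $\tilde\psi$ is not of the form $dE(R')$. For fixed $u$, equation \eqref{dependent} has the form \eqref{eq} with $b_1=c'_u$, $b_2=h$ and $\psi_1=\tilde\psi$. By Lemma \ref{two}, the forms $c'_u$ and $h$ span a saddle pencil whenever $u$ is not good. In particular $n=3$ and $\det h<0$.

Consider the linear map
\[
H\longrightarrow S^2H^*/\mathbb{R}h,\qquad u\longmapsto c'_u \bmod h,
\]
between two dimensional spaces. A saddle pencil contains no definite form, so the image does not contain the class of a definite form. Hence the map has a nonzero vector $u_0$ in its kernel. This vector is good, and \eqref{good} gives $\kappa(u_0)=\lambda^2\tilde\kappa(u_0)$. Thus $\lambda\neq0$ and $\det\tilde h<0$. This is (b), contrary to our assumption.
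\end{proof}

When $n=3$ and $\tilde x$ is a plane, Theorem \ref{gauss} reduces to the result of Ivanov on second order flat metrics \cite[Theorem 3]{Iv}.

\begin{remark}
Alternative (b) cannot be dropped from Theorem \ref{gauss}. For small $\varepsilon\neq0$, consider the Minkowski norms on $\mathbb{C}\times\mathbb{R}$ given by
\[
F_\pm^2(w,t)=|w|^2+t^2\pm\varepsilon\,\frac{t^2\re w^2}{|w|^2+t^2}.
\]
Let $x(z)=(z,\frac12\re z^2)$, measured with $F_+$, and $\tilde x(z)=(z+\Phi(z),\frac12\im z^2)$, measured with $F_-$, where
\[
\Phi=\tfrac16\bar z^3+\tfrac{\varepsilon}{4}z\bar z^2-\tfrac{\varepsilon}{12}z^3.
\]
Then $\re\Phi_z=0$ and $2\Phi_{\bar z}=\bar z^2+\varepsilon|z|^2$. On $w=e^{i\theta}$, the squares of both induced metrics equal
\[
1+(1+\varepsilon\cos2\theta)\big(\re(zw)\big)^2+O(|z|^3).
\]
However, the two Gauss curvatures at $0$ with reference vector $w$ are $-(1\pm\varepsilon\cos2\theta)$. We do not know whether (a) can fail for hyperbolic surfaces which are isometric on an open set.
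\end{remark}

\section{The proof of Theorem 1}

It remains to read off the type of $h$ from the Gauss tensor.

\begin{proof}[Proof of Theorem \ref{main}]
The immersions are isometric to second order at $p$, so Theorem \ref{gauss} applies. If its alternative (b) holds, we are done. Otherwise we may multiply $\tilde h$ by a positive constant and assume that $h\wedge h=\tilde h\wedge\tilde h$. For $n=3$ this says that $\det h=\det\tilde h$, which proves (a).

Let $n\geq4$. The rest is the linear algebra familiar from the Euclidean case \cite[Chapter VII]{KN}. Writing $hu=h(u,\cdot)$, we have
\begin{equation}\label{wedge}
hu\wedge hv=\tilde hu\wedge\tilde hv,\qquad u,v\in H.
\end{equation}
The left side vanishes identically if and only if $\rk h\leq1$. If $\rk h\geq2$, then $\ker h$ is the set of those $u$ for which it vanishes for all $v$. So either both ranks are at most one, or the kernels coincide. If the common rank is two, the forms have the same determinant on $H/\ker h$, and hence the same signature up to sign.

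Suppose that the rank is at least three. Given $u\notin\ker h$, choose $v,y$ such that $hu,hv,hy$ are linearly independent. By \eqref{wedge}, $\tilde hu$ lies in the span of $hu,hv$ and also in the span of $hu,hy$. Thus it is a multiple of $hu$. By Lemma \ref{generic}, $h$ and $\tilde h$ are proportional. This proves (b).
\end{proof}

The following consequence extends the Beez--Killing theorem to Minkowski spaces.

\begin{mcor}\label{rigid}
In Theorem \ref{main}, suppose that $M$ is connected and that $\rk h\geq3$ at every point. Then $\tilde x=Lx+y_0$ for some $y_0\in\tilde V$ and some linear isomorphism $L:V\to\tilde V$, and $L$ preserves the norm of every vector tangent to $x(M)$.
\end{mcor}

\begin{proof}
At each point $p$, Theorem \ref{main} gives $\tilde h=\lambda h$ with $\lambda\neq0$. Choose $\nu$ as in \eqref{normal}. Let $L_p:V\to\tilde V$ be the isomorphism which is the identity on $H$ and sends $\nu$ to $\lambda\tilde\nu$. By \eqref{structure}, in any local coordinates,
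\[
Lx_i=\tilde x_i,\qquad Lx_{ij}=\tilde x_{ij},
\]
where subscripts denote partial derivatives. The vectors $x_i$ and $x_{ij}$ span $V$, so $L$ depends smoothly on $p$.

Differentiating the first relation and using the second gives $L_kx_i=0$. Differentiating the second gives
\[
h_{ij}\,L_k\nu=L_kx_{ij}=\tilde x_{ijk}-Lx_{ijk},
\]
which is symmetric in $j$ and $k$. As $\rk h\geq2$, this forces $L_k\nu=0$. Hence $L$ is constant and $d\tilde x=L\,dx$.
\end{proof}

\begin{remark}
Some convexity assumption on the norms is needed in Theorem \ref{main}. As in \cite[Remark 1.2]{Iv}, take a norm on $\mathbb{R}^2\times\mathbb{R}$ whose unit ball is a vertical cylinder near the horizontal plane. Then every graph of small slope is isometric to a plane domain, whatever the type of its points.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

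We prove here the statement on quadrics used in Lemma \ref{two}. Symmetric bilinear forms are identified with quadratic forms. Let $\mathcal P$ be the pencil spanned by $b_1,b_2$ on a real vector space $H$ of dimension $m\geq2$. Let $\mathcal Q$ be the space of those quadratic forms $q$ which can be written on $H_0$ as
\begin{equation}\label{Q}
q=f_1b_1+f_2b_2,\qquad f_1,f_2\in C^\infty(H_0).
\end{equation}
A \emph{real base point} is a common zero of $b_1$ and $b_2$ in $H_0$.

We use the theorem of Finsler and Calabi \cite{Ca}: if $m\geq3$ and there is no real base point, then $\mathcal P$ contains a definite form. We also use the unmixedness theorem and the Krull intersection theorem \cite{Ei}, the theorem of B\'ezout, and the fact that an irreducible complex projective variety of degree two and codimension two lies in a hyperplane \cite{Ha}.

\begin{lem}\label{quadrics}
At least one of the following holds.
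\begin{enumerate}
\item[(a)] For a suitable basis $b_1,b_2$ of $\mathcal P$, there is $e\in H$ with $b_2(e,\cdot)=0$ and $b_1(e,e)\neq0$.
\item[(b)] $\mathcal Q=\mathcal P$.
\item[(c)] $\mathcal P$ is a saddle pencil.
\item[(d)] There is a real linear isomorphism $(z_1,z_2):H\to\mathbb{C}^2$ such that $\mathcal P$ is spanned by $|z_1|^2$ and $\re(z_1\bar z_2)$, and $\mathcal Q\subset\mathcal P+\{\re(\beta z_1^2):\beta\in\mathbb{C}\}$.
\item[(e)] There is such an isomorphism for which $\mathcal P$ is spanned by $\re(z_1\bar z_2)$ and $\im(z_1\bar z_2)$, and $\mathcal Q\subset\mathcal P+\{\re(\beta z_1z_2):\beta\in\mathbb{C}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1:} There is no real base point.

If $\mathcal P$ contains a definite form, its members can be diagonalized simultaneously, and (a) holds. By the Finsler--Calabi theorem this covers $m\geq3$. Let $m=2$. If some nonzero member has a kernel vector $e\neq0$, then (a) holds, because $e$ is not a base point. If no nonzero member is definite or degenerate, we have (c).

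\medskip
\noindent\textbf{Case 2:} $b_1$ and $b_2$ have a common factor.

Then $b_i=\ell\ell_i$ with real linear forms $\ell,\ell_1,\ell_2$. Any $q\in\mathcal Q$ vanishes on $\ker\ell$, so $q=\ell\ell'$. By continuity, $\ell'=f_1\ell_1+f_2\ell_2$ on $H_0$. Hence $\ell'$ vanishes on $\ker\ell_1\cap\ker\ell_2$ and is a linear combination of $\ell_1$ and $\ell_2$. This is (b).

\medskip
\noindent\textbf{Case 3:} $b_1$ and $b_2$ are coprime, and there is a real base point.

In this case $m\geq3$. The ideal $I=(b_1,b_2)$ of the real polynomial ring is a complete intersection. So it has a primary decomposition $I=\bigcap_jI_j$ in which every $\sqrt{I_j}$ is a homogeneous prime of height two. Let $Z_j\subset\mathbb{P}(H\otimes\mathbb{C})$ be the zero set of $I_j$. It is invariant under conjugation and has pure codimension two. By B\'ezout's theorem, $\sum_j\deg Z_j\leq4$.

Let $q\in\mathcal Q$, and suppose that $Z_j$ has a real point $[w_0]$. Let $\mathfrak m$ be the maximal ideal of $w_0$. Taylor expansion of \eqref{Q} at $w_0$ shows that $q\in I+\mathfrak m^N$ for all $N$. By Krull's theorem, $sq\in I$ for some polynomial $s$ with $s(w_0)\neq0$. Since $s\notin\sqrt{I_j}$, we get $q\in I_j$. Therefore, if every $Z_j$ has a real point, then $q\in I$ and (b) holds.

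Suppose instead that $Z=Z_1$ has no real point. A generic real projective plane meets $Z$ in $\deg Z$ points, and these come in conjugate pairs. So $\deg Z$ is even. Since some other $Z_j$ contains a real base point, $\deg Z=2$. There are two possibilities.

Assume first that $Z$ lies in a hyperplane. This hyperplane is the span of $Z$, so it is given by a real linear form $\ell$. Inside it, $Z$ is defined by a real quadratic form $q_0$, which is definite. The restrictions of $b_1$ and $b_2$ to $\ker\ell$ are multiples of $q_0$, and they are not both zero because $b_1,b_2$ are coprime. After a change of basis, $b_2=\ell\ell'$ and $b_1|_{\ker\ell}=q_0$. Any nonzero $e\in\ker\ell\cap\ker\ell'$ now gives (a).

Otherwise $Z=\mathbb{P}(\Lambda)\cup\mathbb{P}(\bar\Lambda)$, where $\Lambda$ is a subspace of codimension two with $\Lambda+\bar\Lambda=H\otimes\mathbb{C}$. Since $Z$ has no real point, $\Lambda\cap\bar\Lambda=0$. Hence $m=4$, and two linear forms $z_1,z_2$ defining $\Lambda$ are complex coordinates on $H$. The members of $\mathcal P$ vanish on $\Lambda$ and $\bar\Lambda$, so they are Hermitian forms in $(z_1,z_2)$. We may assume that $(0,1)$ is a base point. Then $\mathcal P$ lies in the span of $|z_1|^2$, $\re(z_1\bar z_2)$ and $\im(z_1\bar z_2)$.

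If $|z_1|^2\in\mathcal P$, multiplying $z_2$ by a constant brings $\mathcal P$ to the form in (d). Any $q\in\mathcal Q$ vanishes on $\{z_1=0\}$, so
\[
q=\gamma|z_1|^2+\re(\beta z_1^2)+\re(\alpha z_1\bar z_2+\alpha'z_1z_2).
\]
Comparing the terms of first order in $z_1$ in \eqref{Q} shows that $\alpha+\alpha'z_2/\bar z_2$ is real for every $z_2\neq0$. Thus $\alpha'=0$ and $\alpha\in\mathbb{R}$, which proves (d).

If $|z_1|^2\notin\mathcal P$, adding a multiple of $z_1$ to $z_2$ brings $\mathcal P$ to the form in (e). Any $q\in\mathcal Q$ vanishes on both $\{z_1=0\}$ and $\{z_2=0\}$. So $q=\re(\alpha z_1\bar z_2+\beta z_1z_2)$, which proves (e).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Grad. Texts in Math. 200, Springer, 2000.

\bibitem{BI} D. Burago and S. Ivanov, On intrinsic geometry of surfaces in normed spaces, \emph{Geom. Topol.} 15 (2011), 2275--2298.

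\bibitem{Ca} E. Calabi, Linear systems of real quadratic forms, \emph{Proc. Amer. Math. Soc.} 15 (1964), 844--846.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{FHL} H. Feng, Y. Han and M. Li, An equivalence theorem of a class of Minkowski norms and its applications, arXiv:1812.11938.

\bibitem{Ha} J. Harris, \emph{Algebraic Geometry: A First Course}, Grad. Texts in Math. 133, Springer, 1992.

\bibitem{Iv} S. Ivanov, Monochromatic Finsler surfaces and a local ellipsoid characterization, \emph{Proc. Amer. Math. Soc.} 146 (2018), 1741--1755. The numbering cited is that of arXiv:1702.03340.

\bibitem{IMN} S. Ivanov, D. Mamaev and A. Nordskova, Banach's isometric subspace problem in dimension four, \emph{Invent. Math.} 233 (2023), 1393--1425.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. II, Interscience, 1969.

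\bibitem{NT} J. Nakamura and R. Tanaka, Affine rigidity of convex boundaries in finite-dimensional normed spaces, arXiv:2609.31096.

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge Tracts in Math. 111, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
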